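\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\K}{\mathbf{K}}
\newcommand{\am}{\operatorname{am}}
\newcommand{\fp}{\operatorname{fp}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\uu}{\bar u}

\begin{document}
\title{Amalgamation and homogeneous models beyond the Morley number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C48, 03C45, 03C75, 03E02}
\keywords{amalgamation, Hanf numbers, homogeneous models, nonelementary classes}

\begin{abstract}
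How far must the amalgamation property hold in a class of structures
before it is bound to hold in every cardinality? For abstract
elementary classes with L\"owenheim--Skolem number $\theta$ the natural
candidate has been the Morley number $\beth_{(2^\theta)^+}$, and for
classes defined in $L_{\omega_1,\omega}$ it has been
$\beth_{\omega_1}$. We prove in ZFC that both are too small. For every
$\mu$ below the Hanf number of $L_{\theta^+,\theta^+}$ there is a class,
defined by a universal sentence of $L_{\theta^+,\omega}$, which has
disjoint amalgamation up to $\mu$ and fails amalgamation in all
sufficiently large cardinals. For instance, $\mu$ may be the first fixed
point of the beth function above $\theta$. If $V=L$ this bound is exact.
The phenomenon occurs even among the simple homogeneous models of
Buechler and Lessmann: for every $\lambda$ below the first beth fixed
point there is a simple, strongly $\lambda$-homogeneous model in a
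countable language whose finite diagram does not have arbitrarily large
$\aleph_1$-homogeneous models.
\end{abstract}

\maketitle

This paper is about the range of cardinals in which a class of
structures can have the amalgamation property before losing it. We begin
by explaining the question to readers who do not work with
nonelementary classes. The proofs need little beyond the syntax of
infinitary logic and the Erd\H os--Rado theorem.

A class has amalgamation in $\lambda$ if any two extensions of one of
its members, all three of cardinality $\lambda$, can be embedded in a
common extension. For the models of a first-order theory, with
elementary embeddings, this follows from compactness. For other classes
it is usually taken as a hypothesis, because it is what allows one to
work inside a single large homogeneous model. One would like to know how
much of this hypothesis has to be checked.

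For the existence of models the corresponding question was answered by
Morley \cite{Mo}. A sentence of $L_{\omega_1,\omega}$ with a model of
cardinality $\beth_{\omega_1}$ has arbitrarily large models. The same
method applies to an abstract elementary class with L\"owenheim--Skolem
number $\theta$ and a model of cardinality $\beth_{(2^\theta)^+}$.
Grossberg \cite[Conjecture~9.3]{Gr} conjectured that amalgamation also
has a \emph{Hanf number}, a cardinal such that amalgamation there
implies amalgamation in all larger cardinals. The Morley numbers are the
natural candidates, and the examples found since have been compatible
with them. Baldwin, Kolesnikov and Shelah \cite{BKS} constructed classes
in $L_{\omega_1,\omega}$ with disjoint amalgamation up to
$\aleph_\alpha$, and consistently up to $\beth_\alpha$, for any
countable $\alpha$, but not in all cardinals. Kolesnikov and
Lambie-Hanson \cite{KLH} reached $\beth_\alpha$ in ZFC, and proved that
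$\beth_{\omega_1}$ is the Hanf number for their countable coloring
classes. In the other direction, Baldwin and Boney \cite{BB} showed that
a strongly compact cardinal above $\theta$ is an upper bound. Boney and
Souldatos \cite{BS} raised the lower bound for joint embedding to the
first measurable cardinal. For amalgamation, as far as we know, no
example has gone past the Morley number.

We prove in ZFC that the Morley numbers are not Hanf numbers for
amalgamation. Any such Hanf number is at least the Hanf number of the
logic $L_{\theta^+,\theta^+}$, which allows infinite blocks of
quantifiers (Theorem~\ref{thm:main}). In particular, there is a
universal sentence of $L_{\omega_1,\omega}$ whose models have disjoint
amalgamation in every cardinal up to and including the first fixed point
of the beth function, and fail amalgamation in all large cardinals.
Assuming $V=L$ we determine exactly how late the first failure can occur
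in such classes (Theorem~\ref{thm:L}). It can lie above the first
inaccessible or weakly compact cardinal. We do not decide whether ZFC
alone proves that a Hanf number in Grossberg's sense exists.

Our construction has a parallel in the principle on which Buechler and Lessmann
\cite{BL} build their theory of simplicity, that homogeneity can do the
work of compactness. Its basic instance is that a homogeneous model
realizes the union of a chain of complete types \cite[Lemma~1.3]{BL}. This
substitute, unlike compactness, coexists with
omitting types. If the language has unary functions $f_0,f_1,\dots$, a
single element $a$ can name the infinite sequence $(f_0a,f_1a,\dots)$.
Homogeneity supplies a name for every sequence, and omitting a type of
one element then amounts to quantifying over infinite sequences. So a
class with enough amalgamation can be made to speak about
well-foundedness, which Morley's method does not control.

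The same idea answers a question about homogeneous models themselves.
Shelah \cite{Sh70} proved that a stable finite diagram has homogeneous
models of every degree of homogeneity. The theory in \cite{BL} is
developed inside one strongly $\lambda$-homogeneous model, with
$\lambda$ beyond the relevant Morley number, and it is natural to ask
whether simplicity likewise produces larger ones. It does not
(Theorem~\ref{thm:simple}).

Several ingredients come from earlier work. The use of saturation to
strengthen omitting types appears in the work of Baldwin and Shelah
\cite{BSh} and of Shelah \cite{Sh20} on the Hanf number for omitting a
type in models with a saturated reduct; the latter also leads to a logic
with infinite quantifier blocks. Obstructing amalgamation by a coloring
problem is the method of \cite{BKS} and \cite{KLH}. The class in
Section~\ref{sec:simple} is modeled on the use of Kuratowski's free set
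theorem \cite{Kur} by Laskowski and Shelah \cite{LS} and by Baldwin,
Koerwien and Laskowski \cite{BKL}. Lemma~\ref{lem:stepping} is a form of
the classical stepping-up argument \cite{EHR}.

\section{Universal classes and expansion problems}\label{sec:problems}

Throughout this section and the next, $\theta$ is an infinite cardinal.
All relation and function symbols are finitary.

\subsection{Amalgamation and Hanf numbers}

\begin{definition}
A \emph{$\theta$-universal class} is the class $\K$ of models, in a
language of cardinality $\leq\theta$, of a conjunction of at most
$\theta$ sentences $\forall x_0\dots\forall x_n\,\chi$, where each $\chi$
is a quantifier-free formula of $L_{\theta^+,\omega}$.

$\K$ has \emph{amalgamation in $\lambda$} if for all
$M_0\subset M_1$ and $M_0\subset M_2$ in $\K$, all of cardinality
$\lambda$, there are $N\in\K$ and embeddings $g_\ell:M_\ell\to N$
($\ell=1,2$) that agree on $M_0$. The amalgam is \emph{disjoint} if
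$g_1(M_1)\cap g_2(M_2)=g_1(M_0)$.
\end{definition}

\begin{remark}
As in \cite{KLH}, the class is ordered by the substructure relation. It
is closed under substructures and unions of chains, so it is an abstract
elementary class with L\"owenheim--Skolem number at most $\theta$. Lower
bounds obtained from these classes therefore apply to abstract
elementary classes in general. The classes we construct have no
constants, and we allow the empty structure. Joint embedding is then
amalgamation over the empty structure.
\end{remark}

\begin{notation}
Three cardinals will be compared.
\begin{itemize}
\item $\am(\theta)$ is the least $\kappa$ such that every
$\theta$-universal class with amalgamation in all $\lambda$ with
$\theta\leq\lambda<\kappa$ has amalgamation in all $\lambda\geq\theta$.
It exists because, up to renaming symbols, there is only a set of such
classes.
\item $h(\theta)$ is the Hanf number of $L_{\theta^+,\theta^+}$, the
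least $\kappa$ such that every sentence of this logic with a model of
cardinality $\geq\kappa$ has arbitrarily large models. A sentence without
arbitrarily large models is called \emph{bounded}.
\item $\fp(\theta)$ is the least $\kappa>\theta$ with
$\beth_\kappa=\kappa$.
\end{itemize}
\end{notation}

The following estimate is classical. We include the proof, since it is
what makes our examples theorems of ZFC.

\begin{lemma}\label{lem:fp}
$\beth_{(2^\theta)^+}<\fp(\theta)<h(\theta)$.
\end{lemma}

\begin{proof}
Since $\fp(\theta)$ is a strong limit cardinal, it exceeds
$(2^\theta)^+$. This gives the first inequality.

For the second, consider a sentence saying the following. The universe
is partitioned into sets $U_n$, $n<\omega$, and $U_0$ is listed by
$\theta$ constants. A relation $<_n$ well-orders $U_n$. There are an
extensional relation $\varepsilon_n$ on $U_{n+1}$ and a map
$r_n:U_{n+1}\to U_n$ such that $x\mathrel{\varepsilon_n}y$ implies
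$r_nx<_nr_ny$. In any model $(U_{n+1},\varepsilon_n)$ is isomorphic to a
transitive set of rank less than $|U_n|^+$. Hence
$|U_{n+1}|\leq\beth_{|U_n|^+}$, and the sentence is bounded.

Put $\mu_0=\theta$ and $\mu_{n+1}=\beth_{\mu_n+1}$, so that
$\sup_n\mu_n=\fp(\theta)$. We get a model of this cardinality by
ordering $U_n$ in type $\omega+\mu_n+1$ and letting $U_{n+1}$ be a copy
of $V_{\omega+\mu_n+1}$ with its rank function.
\end{proof}

\subsection{Names for sequences}

\begin{definition}
An \emph{expansion problem} consists of
\begin{enumerate}[(1)]
\item a language $\tau_0$ made up of unary function symbols $f_i$,
$i<\theta$, and at most $\theta$ unary predicates;
\item a disjoint language $\tau_1$ of at most $\theta$ relation symbols;
\item a quantifier-free formula $\gamma(x)$ of
$L_{\theta^+,\omega}(\tau_0\cup\tau_1)$ in one variable.
\end{enumerate}
We refer to the problem as $\gamma$. A \emph{solution} on a
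$\tau_0$-structure $A$ is an expansion of $A$ to $\tau_0\cup\tau_1$
satisfying $\forall x\,\gamma(x)$. An element $a\in A$ \emph{names} the
sequence $(f_ia)_{i<\theta}$.
\end{definition}

Whether $\gamma(a)$ holds depends only on the substructure generated by
$a$. The next result shows that, despite this, asking for a solution on
\emph{every} structure of a given size is as strong as asking for a
model of a sentence of $L_{\theta^+,\theta^+}$.

\begin{proposition}\label{prop:encode}
Let $\mu<h(\theta)$. There is an expansion problem which has a solution
on every $\tau_0$-structure of cardinality $\leq\mu$, but not on every
$\tau_0$-structure.
\end{proposition}

\begin{proof}
Fix a bounded sentence $\psi$ of $L_{\theta^+,\theta^+}$ with a model $B$
of cardinality $\geq\mu$. We may assume that its language $\sigma$ is
relational, that its variables are among $v_i$, $i<\theta$, and that it
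is built using negation, conjunctions and quantifier blocks
$\exists v_I$ with $I\subset\theta$. Let $\Phi$ be the set of its
subformulas. Let $\Lambda$ be the set of pairs $(\chi,i)$ with
$\chi=\exists v_I\,\varphi$ in $\Phi$ and $i\in I$. Both sets have
cardinality $\leq\theta$.

The predicates of $\tau_0$ are $W$ and $P_\ell$, $\ell\in\Lambda$. An
element is an \emph{$\ell$-node} if it satisfies $P_\ell$ and no other
predicate of $\tau_0$. The language $\tau_1$ consists of $\sigma$, a
binary symbol $\approx$, and unary predicates $D$ and $T_\varphi$,
$\varphi\in\Phi$. An element $x$ is an \emph{assignment} if $D(f_ix)$
holds for all $i<\theta$. Let $\Gamma$ be the following list of
requirements.
\begin{enumerate}[(1)]
\item On $D$, the relation $\approx$ is an equivalence relation and a
congruence for the relations in $\sigma$.
\item $W\subset D$, and distinct elements of $W$ are not related by
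$\approx$.
\item Every node which is an assignment belongs to $D$.
\item Let $x$ be an assignment. Then $T_\psi(x)$ holds. For atomic
$\varphi$, $T_\varphi(x)$ holds if and only if $\varphi$ is true when
$v_i$ is read as $f_ix$ and equality as $\approx$. Also
$T_{\neg\varphi}(x)\leftrightarrow\neg T_\varphi(x)$ and
$T_{\bigwedge_j\varphi_j}(x)\leftrightarrow\bigwedge_jT_{\varphi_j}(x)$.
\item Let $\chi=\exists v_I\,\varphi$ be in $\Phi$, and let $x,y$ be
assignments with $f_iy=f_ix$ for all $i\notin I$. Then $T_\varphi(y)$
implies $T_\chi(x)$. If in addition, for each $i\in I$, the element
$f_iy$ is a $(\chi,i)$-node naming the same sequence as $x$, then
$T_\chi(x)$ implies $T_\varphi(y)$.
\end{enumerate}
Thus $\Gamma$ consists of at most $\theta$ sentences
$\forall x_0\dots\forall x_n\,\delta(x_0,\dots,x_n)$ with $\delta$
quantifier-free in $L_{\theta^+,\omega}$. Let $\gamma(x)$ be the
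conjunction of the formulas $\delta(f_0x,\dots,f_nx)$. A model of
$\Gamma$ satisfies $\forall x\,\gamma(x)$. The converse holds in any
structure in which every $\theta$-sequence has a name.

Suppose $|A|\leq\mu$. Choose Skolem functions
$F_{\chi,i}:B^\theta\to B$, for $(\chi,i)\in\Lambda$. That is, if
$\chi=\exists v_I\,\varphi$ is true of $b\in B^\theta$, then $\varphi$
is true of the sequence obtained by replacing $b_i$ with $F_{\chi,i}(b)$
for each $i\in I$. Let $D$ be the least subset of $A$ which contains $W$
and satisfies (3). Define $e:D\to B$ by recursion on the stage at which
an element enters $D$. On $W$ let $e$ be any injection, and for an
$\ell$-node $a$ put
\[ e(a)=F_\ell\bigl((e(f_ia))_{i<\theta}\bigr). \]
Interpret $\approx$ and the symbols of $\sigma$ by pulling back equality
and the relations of $B$ along $e$. Let $T_\varphi(x)$ hold when $x$ is
an assignment and $\varphi$ is true in $B$ of $(e(f_ix))_{i<\theta}$.
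Then (1)--(4) and the first half of (5) are immediate. The second half
of (5) holds by the choice of the $F_{\chi,i}$. So $A$ has a solution.

Now take an infinite cardinal $\nu=\nu^\theta$ larger than every model
of $\psi$. Partition a set $A$ of cardinality $\nu$ into pieces $W$ and
$P_\ell$, $\ell\in\Lambda$, each of cardinality $\nu$. Define the $f_i$
so that every sequence in $A^\theta$ has a name in every piece. Suppose
$A$ has a solution. It satisfies $\Gamma$, so we may form the
$\sigma$-structure $B'=D/{\approx}$.

We claim that for every $\varphi\in\Phi$ and every assignment $x$,
$T_\varphi(x)$ holds if and only if $\varphi$ is true in $B'$ of the
classes of the $f_ix$. This is proved by induction on $\varphi$, and
only the case $\chi=\exists v_I\,\varphi$ needs an argument. If $\chi$
is true of $x$, choose witnesses in $D$, and let $y$ name the sequence
obtained by putting them in the places $i\in I$. By induction
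$T_\varphi(y)$ holds, and so $T_\chi(x)$ holds by (5). Conversely, assume
$T_\chi(x)$. For $i\in I$ let $a_i$ be a $(\chi,i)$-node naming the same
sequence as $x$. By (3), $a_i\in D$. Let $y$ name the sequence with
$a_i$ in place $i\in I$ and $f_ix$ in place $i\notin I$. By (5),
$T_\varphi(y)$ holds. By induction $\varphi$ is true of $y$, so $\chi$ is
true of $x$. This proves the claim.

By (4), $B'$ is a model of $\psi$, and by (2) it has cardinality $\nu$.
This is a contradiction, so $A$ has no solution.
\end{proof}

\section{The Hanf number for amalgamation}\label{sec:hanf}

The goal of this section is the following result.

\begin{theorem}\label{thm:main}
Let $\theta\leq\mu<h(\theta)$. There is a $\theta$-universal class $\K$
such that
\begin{enumerate}[(1)]
\item $\K$ has joint embedding, arbitrarily large models and no maximal
models;
\item any two extensions in $\K$ of a member of cardinality $\leq\mu$
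have a disjoint amalgam;
\item $\K$ fails amalgamation in every sufficiently large cardinal.
\end{enumerate}
\end{theorem}

\subsection{The class attached to a problem}

We arrange that amalgamating over $M_0$ requires a solution on $M_0$ and
nothing more. It is important that a solution is only ever chosen from
scratch. A partial solution never has to be extended.

\begin{definition}
Let $\gamma$ be an expansion problem. Add to $\tau_0$ a binary relation
symbol $E$ and, for each $k$-ary $R\in\tau_1$, a $(k+2)$-ary symbol
$R^*$. Write $\gamma^{c,d}(x)$ for the result of replacing each atomic
formula $R(\bar t)$ in $\gamma$ by $R^*(c,d,\bar t)$. Let $\K(\gamma)$ be
the class of models of
\[
\forall c\,\forall d\,\forall x\;\bigl(c\neq d\wedge E(c,x)\wedge E(d,x)
\rightarrow\gamma^{c,d}(x)\bigr).
\]
\end{definition}

This is a $\theta$-universal class. Every $\tau_0$-structure becomes a
member when $E$ and the $R^*$ are taken to be empty.

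\begin{lemma}\label{lem:yes}
Let $M_0\subset M_1$ and $M_0\subset M_2$ be in $\K(\gamma)$. If the
$\tau_0$-reduct of $M_0$ has a solution, then $M_1$ and $M_2$ have a
disjoint amalgam over $M_0$.
\end{lemma}

\begin{proof}
Assume $M_1\cap M_2=M_0$, and fix a solution on $M_0$. Call a pair of
elements \emph{mixed} if one lies in $M_1\setminus M_0$ and the other in
$M_2\setminus M_0$. Let $N=M_1\cup M_2$, with each symbol interpreted by
the union of its two interpretations. The functions are total because
they are unary. Then enlarge the relations $R^*$ as follows. If $(c,d)$
is mixed and $\bar a$ is a tuple from $M_0$, let $R^*(c,d,\bar a)$ hold
exactly when $R(\bar a)$ holds in the solution. Both $M_1$ and $M_2$ are
substructures of $N$.

Suppose $c\neq d$, and $E(c,x)$ and $E(d,x)$ hold in $N$. If $c,d,x$ all
lie in one $M_\ell$, then $\gamma^{c,d}(x)$ holds there and hence in $N$.
Otherwise two of them form a mixed pair. As $E$ holds of no mixed pair,
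$(c,d)$ is mixed and $x\in M_0$. Then $\gamma^{c,d}(x)$ holds because
$\gamma(x)$ holds in the solution.
\end{proof}

\begin{lemma}\label{lem:no}
If the $\tau_0$-structure $A$ has no solution, then $\K(\gamma)$ fails
amalgamation in every $\lambda\geq|A|+\theta$.
\end{lemma}

\begin{proof}
Enlarge $A$ to a structure $M_0$ of cardinality $\lambda$ by adding
points fixed by all the $f_i$, and let $E$ and the $R^*$ be empty. Let
$M_1=M_0\cup\{c\}$ and $M_2=M_0\cup\{d\}$, where $c$ and $d$ are fixed by
all the $f_i$. The only new relations are $E(c,a)$ and $E(d,a)$ for
$a\in A$, and $E(d,d)$. In each $M_\ell$ only one element is $E$-related
to anything, so $M_\ell\in\K(\gamma)$.

In an amalgam the images of $c$ and $d$ are distinct, since $E(d,d)$
holds and $E(c,c)$ does not. Hence $\gamma^{c,d}(a)$ holds for all
$a\in A$. The relations $R^*(c,d,-)$, restricted to $A$, then form a
solution on $A$.
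\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\K=\K(\gamma)$, where $\gamma$ is given by
Proposition~\ref{prop:encode}. Lemma~\ref{lem:yes} gives (2), and
Lemma~\ref{lem:no} gives (3). By Lemma~\ref{lem:yes} with
$M_0=\emptyset$, any two members embed disjointly in a third. Every
$\tau_0$-structure expands to a member, so (1) follows.
\end{proof}

\subsection{Evaluating the Hanf number}

Taking $\mu=\fp(\theta)$, which Lemma~\ref{lem:fp} permits, we obtain the
result announced in the introduction.

\begin{corollary}\label{cor:main}
$\am(\theta)\geq h(\theta)$. No cardinal $\kappa$ with
$\theta\leq\kappa<h(\theta)$ is a Hanf number for amalgamation in
abstract elementary classes with L\"owenheim--Skolem number $\theta$.
This applies in particular to $\beth_{\theta^+}$,
$\beth_{(2^\theta)^+}$ and $\fp(\theta)$. For $\theta=\aleph_0$ the
counterexample is defined by a single sentence of $L_{\omega_1,\omega}$.
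\end{corollary}

For $\theta$-universal classes the lower bound cannot be improved in ZFC.

\begin{theorem}\label{thm:L}
If $V=L$, then $\am(\theta)=h(\theta)$.
\end{theorem}

\begin{proof}
Let $\K$ be a $\theta$-universal class, defined by a sentence
$\varphi\in H(\theta^+)$. Suppose $\kappa\geq\theta$ is the first
cardinal in which it fails amalgamation. It is enough to show that
$\kappa<h(\theta)$.

Each element of $H(\theta^+)$ is defined, in every transitive set
containing it, by a formula of $L_{\theta^+,\omega}$. So there is a
sentence $\psi$ of $L_{\theta^+,\theta^+}$ whose models are, up to
isomorphism, the transitive sets $N$ containing $\theta$ and $\varphi$
that satisfy ZFC without the power set axiom, $V=L$, and the statement
\begin{quote}
there is a largest cardinal $\nu$, and the models of $\varphi$ have
amalgamation in every $\lambda$ with $\theta\leq\lambda<\nu$.
\end{quote}
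Satisfaction for $L_{\theta^+,\omega}$ is absolute for such $N$.

An amalgam of structures of cardinality $\lambda\geq\theta$ can be taken
to have cardinality $\lambda$. Hence $H(\kappa^+)=L_{\kappa^+}$ is a
model of $\psi$. Every model of $\psi$ is isomorphic to some $L_\alpha$.
If $\alpha\geq\kappa^{++}$, then the largest cardinal of $L_\alpha$
exceeds $\kappa$, and $L_\alpha$ contains a counterexample to
amalgamation in $\kappa$, since $H(\kappa^+)$ does. But then $L_\alpha$
contains an amalgam for this counterexample, which is absurd. So $\psi$
is bounded and has a model of cardinality $\kappa^+$. This proves the
theorem.
\end{proof}

\section{Ramsey conditions}\label{sec:ramsey}

For the construction of a simple model we need problems that remain
unsolvable, on large enough structures, even when many solutions are
allowed to share the work. We obtain them from partition relations. In
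this section and the next $\theta=\aleph_0$.

\begin{definition}
A \emph{coloring} of a set $X$ is a function $c$ on the nonempty finite
tuples from $X$. A \emph{condition} is a formula $P$ in countably many
variables $x_i$, built by countable conjunctions and disjunctions,
without negation, from atoms of the forms
\[ x_i\neq x_j\qquad\text{and}\qquad
c(x_{i_1},\dots,x_{i_r})=c(x_{j_1},\dots,x_{j_r}). \]
A sequence from $X$ \emph{realizes $P$ under $c$} if it makes $P$ true.

$P$ is \emph{Ramsey} if for every cardinal $\nu$ there is a cardinal
$\rho$ such that $P$ is realized under every coloring of a set of
cardinality $\rho$ with at most $\nu$ colors. $P$ is \emph{avoidable at
$\mu$} if a set of cardinality $\mu$ has a coloring, with at most
$2^{\aleph_0}$ colors, under which $P$ is not realized.
\end{definition}

\begin{remark}\label{rem:monotone}
Since conditions contain no negations, a sequence that realizes $P$ under
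a product coloring $(c_j)_{j\in J}$ realizes it under each $c_j$. A
condition avoidable at $\mu$ is avoidable at every smaller cardinal.
\end{remark}

\begin{proposition}\label{prop:ramsey}
For every $\mu<\fp(\aleph_0)$ there is a Ramsey condition which is
avoidable at $\mu$.
\end{proposition}

The proof takes two lemmas. A \emph{homogeneous family} for a coloring
$d$ is a sequence $(H_n)_{n\geq1}$, where $H_n$ is an $n$-tuple of
distinct elements, such that the color of a nonempty subsequence of any
$H_n$ depends only on the length of that subsequence. We use the
Erd\H os--Rado relation $(2^\rho)^+\to(\rho^+)^2_\rho$ and the following
consequence of the higher relations, which is the combinatorial part of
Morley's method \cite{Mo}; compare \cite[Lemma~1.4]{BL}.

\begin{fact}\label{fact:morley}
Let $\chi$ be infinite. Every coloring with at most $\chi$ colors of a
set of cardinality $\geq\beth_{(2^\chi)^+}$ has a homogeneous family.
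\end{fact}

\begin{lemma}\label{lem:stepping}
Let $\mu$ be infinite. There is a coloring $d$ of $V_{\omega+\mu}$, with
values in $\mu$, which has no homogeneous family.
\end{lemma}

\begin{proof}
For distinct $a,b\in V_{\omega+\mu}$ choose $e(a,b)$ in their symmetric
difference. Define partial functions $g_k$ on $k$-tuples by $g_1(x)=x$
and
\[ g_{k+1}(x_0,\dots,x_k)=
e\bigl(g_k(x_0,\dots,x_{k-1}),\,g_k(x_1,\dots,x_k)\bigr), \]
whenever the two arguments are defined and distinct. The color of a
$k$-tuple $t$ records whether $g_k(t)$ is defined. If so, it also records
the rank of $g_k(t)$ and, for $k\geq2$, whether $g_k(t)$ is an element of
the first of the two arguments. There are at most $\mu$ colors.

Suppose $(H_n)$ is a homogeneous family. We show by induction on $k$
that $g_k$ is defined on all subsequences of length $k$, and that
$g_k(x_0,\dots,x_{k-1})\neq g_k(x_1,\dots,x_k)$ for every subsequence
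$(x_0,\dots,x_k)$ of any $H_n$. This is clear for $k=1$. If it holds for
$k$, then $g_{k+1}$ is defined on all subsequences of length $k+1$. Given
a subsequence $(x_0,\dots,x_{k+1})$, put
$a_j=g_k(x_j,\dots,x_{j+k-1})$ for $j=0,1,2$. By homogeneity,
$e(a_0,a_1)\in a_0$ if and only if $e(a_1,a_2)\in a_1$. So exactly one of
$e(a_0,a_1)$ and $e(a_1,a_2)$ belongs to $a_1$, and they are distinct.

Let $r_k$ be the common rank of the values of $g_k$ on subsequences. A
value of $g_{k+1}$ is an element of a value of $g_k$, so $r_{k+1}<r_k$
for all $k$. This is impossible.
\end{proof}

\begin{lemma}\label{lem:step}
If some Ramsey condition is avoidable at the infinite cardinal $\mu$,
then some Ramsey condition is avoidable at $\beth_\mu$.
\end{lemma}

\begin{proof}
Let $P$, in the variables $x_i$, $i<\omega$, be Ramsey, and let $c_0$ be
a coloring of $\mu$ with at most $2^{\aleph_0}$ colors under which $P$ is
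not realized. The new condition $P'$ has the following variables:
\begin{itemize}
\item an $n$-tuple $H_n$ for each $n\geq1$;
\item a $k$-tuple $z_k$ for each $k\geq1$;
\item $k$-tuples $u^t_i$, $i<\omega$, for each subsequence $t$ of length
$k\geq1$ of some $H_n$.
\end{itemize}
Juxtaposition denotes concatenation. For $t$ of length $k$, form $P_t$
from $P$ by replacing each variable $x_i$ in the atoms of the second kind
by the tuple $u^t_i$, and each atom $x_i\neq x_j$ by
\[ c(u^t_iu^t_j)=c(z_kt)\ \vee\ c(u^t_ju^t_i)=c(z_kt). \]
The condition $P'$ says that the entries of each $H_n$ are distinct and
that every $P_t$ holds.

\emph{$P'$ is Ramsey.} Given an infinite $\nu$, choose $\rho\geq\nu$
witnessing that $P$ is Ramsey for $\nu$ colors. Let $c$ be a coloring with
at most $\nu$ colors of a set $X$ to which Fact~\ref{fact:morley} applies
with $\chi=2^\rho$. Call a color $q$ \emph{$k$-recurrent} if there are
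$k$-tuples $w_\alpha$, $\alpha<\rho$, not necessarily distinct, with
$c(w_\alpha w_\beta)=q$ for all $\alpha<\beta$. Note that $c(tt)$ is
$k$-recurrent for every $k$-tuple $t$.

Well-order $X^k$ and define $Z_k\subset X^k$ by recursion: $t\in Z_k$ if
there is no earlier $z\in Z_k$ with $c(zt)$ $k$-recurrent. No increasing
pair from $Z_k$ has a $k$-recurrent color, so $|Z_k|\leq2^\rho$ by the
Erd\H os--Rado theorem. Every $t\in X^k$ has some $z(t)\in Z_k$ such that
$c(z(t)\,t)$ is $k$-recurrent. Apply Fact~\ref{fact:morley} to the
coloring $t\mapsto z(t)$. We get tuples $H_n$ of distinct elements and
tuples $z_k$ such that $c(z_kt)$ is $k$-recurrent for each subsequence $t$
of length $k$ of any $H_n$.

Fix such a $t$, and let $(w_\alpha)_{\alpha<\rho}$ witness that $c(z_kt)$
is $k$-recurrent. Color $\rho$ by
$(\alpha_1,\dots,\alpha_r)\mapsto c(w_{\alpha_1}\dots w_{\alpha_r})$. Let
$(\alpha_i)_{i<\omega}$ realize $P$ under this coloring, and put
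$u^t_i=w_{\alpha_i}$. For each atom of $P$ that is true of $(\alpha_i)$,
its replacement in $P_t$ is true. Hence $P_t$ holds, and $P'$ is
realized.

\emph{$P'$ is avoidable at $\beth_\mu$.} Let $d$ be the coloring of
$V_{\omega+\mu}$ from Lemma~\ref{lem:stepping}. This set has cardinality
$\beth_\mu$. Define $c(w)$ to be the following list. For each $k$
dividing the length of $w$, write $w=t_1\dots t_r$ with all $t_j$ of
length $k$, and record $c_0(d(t_1),\dots,d(t_r))$ together with the truth
value of $d(t_1)=d(t_r)$. There are at most $2^{\aleph_0}$ colors.

Suppose $P'$ is realized under $c$. The $H_n$ do not form a homogeneous
family for $d$, so there is a subsequence $t$, of some length $k$, with
$d(t)\neq d(z_k)$. For this $t$, the equation $c(u^t_iu^t_j)=c(z_kt)$
implies $d(u^t_i)\neq d(u^t_j)$. Similarly, each atom of the second kind
in $P_t$ that comes from an atom of the second kind in $P$ implies that
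atom for the ordinals $d(u^t_i)$ under $c_0$. Since $P_t$ holds, the
sequence $(d(u^t_i))_{i<\omega}$ realizes $P$ under $c_0$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ramsey}]
The condition $x_0\neq x_1\wedge c(x_0)=c(x_1)$ is Ramsey and avoidable at
$\aleph_0$. By Lemma~\ref{lem:step} there are Ramsey conditions avoidable
at each term of the sequence $\mu_0=\aleph_0$, $\mu_{n+1}=\beth_{\mu_n}$.
Its supremum is $\fp(\aleph_0)$.
\end{proof}

\section{Simple homogeneous models}\label{sec:simple}

Throughout this section $\lambda$ is an infinite cardinal below
$\fp(\aleph_0)$, and \emph{small} means of cardinality $\leq\lambda$.

\subsection{Definitions and statement}

The \emph{finite diagram} of a structure is the set of complete types of
its finite tuples. A structure is \emph{$\kappa$-homogeneous} if every
partial elementary map with domain of cardinality $<\kappa$ extends to
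any one further element. It is \emph{strongly $\kappa$-homogeneous} if
every such map extends to an automorphism.

We recall the notions of \cite[Section~2]{BL} for a strongly
$\lambda^+$-homogeneous structure $M$. All sets, tuples and sequences
mentioned are small. A type $p(v,b)$ \emph{divides} over $C$ if there is
an infinite $C$-indiscernible sequence $(b_j)$ of realizations of
$\tp(b/C)$ such that $\bigcup_jp(v,b_j)$ is not realized in $M$. A set $A$
is \emph{free} from $B$ over $C$ if $\tp(a/b)$ does not divide over $C$
for any countable tuples $a$ from $A$ and $b$ from $B\cup C$. We call $M$
\emph{simple} if it has the following properties.
\begin{enumerate}[(S1)]
\item Freeness can be tested on finite tuples.
\item For every countable $a$ and every $A$ there is a countable
$B\subset A$ such that $a$ is free from $A$ over $B$.
\item If $B\subset A\subset C$ and the countable tuple $a$ is free from
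$A$ over $B$, then some realization of $\tp(a/A)$ is free from $C$ over
$B$.
\end{enumerate}

\begin{remark}
This implies $\aleph_1$-simplicity in the sense of
\cite[Definition~2.5]{BL}. There one considers only sets of cardinality
below some $\pi$ over which indiscernibles can be extracted. By
\cite[Lemma~1.4]{BL}, in a countable language this is possible once
$\lambda\geq\beth_{(2^{\pi+2^{\aleph_0}})^+}$. That bound is below
$\fp(\aleph_0)$ whenever $\pi$ is, so the next theorem applies with any
such $\pi$.
\end{remark}

\begin{theorem}\label{thm:simple}
There is a simple, strongly $\lambda^+$-homogeneous structure $M$ in a
countable language such that the $\aleph_1$-homogeneous structures with
the same finite diagram as $M$ have bounded cardinality.
\end{theorem}

The rest of the section is devoted to the proof. Since $\fp(\aleph_0)$ is
a strong limit, Proposition~\ref{prop:ramsey} gives a Ramsey condition
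$P$, in the variables $x_i$, $i<\omega$, which is avoidable at
$2^\lambda$. We fix such a $P$.

\subsection{The class and its amalgams}

The language consists of unary functions $f_i$, $i<\omega$, a $4$-ary
relation $S$, and $(3+k)$-ary relations $R_{k,n}$ for $k\geq1$ and
$n<\omega$. Each triple $\uu$ determines a coloring by subsets of
$\omega$, namely
\[ c_{\uu}(x_1,\dots,x_k)=\{\,n:\ R_{k,n}(\uu,x_1,\dots,x_k)\,\}. \]
We read $S(\uu,x)$ as ``$\uu$ covers $x$''. Let $\K$ be the class of
structures satisfying the following.
\begin{enumerate}[(K1)]
\item Any four distinct elements can be listed as $u_1,u_2,u_3,x$ so that
$(u_1,u_2,u_3)$ covers $x$.
\item If $\uu$ covers $x$, then the sequence named by $x$ does not realize
$P$ under $c_{\uu}$.
\end{enumerate}
This is an $\aleph_0$-universal class. Call a coloring by subsets of
$\omega$ \emph{safe} if no named sequence realizes $P$ under it. Every
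structure of cardinality $\leq2^\lambda$ has a safe coloring.

The use of four elements in (K1) is what makes room for type
amalgamation. The hypothesis of the next lemma is automatic for a family
of two or three structures.

\begin{lemma}\label{lem:amalg}
Let $(M_j)_{j\in J}$ be members of $\K$ such that each $M_i\cap M_j$ is a
common substructure of $M_i$ and $M_j$. Let $N=\bigcup_jM_j$, and let $c$
be a safe coloring of $N$. Assume that every $4$-element subset of $N$
contained in no $M_j$ has a $3$-element subset contained in no $M_j$.
Then $N$ carries a structure in $\K$ with every $M_j$ as a substructure.
It is determined canonically by the $M_j$ and $c$.
\end{lemma}

\begin{proof}
Begin by interpreting each symbol as the union of its interpretations.
Call a triple \emph{new} if it is contained in no $M_j$. For each new
triple $\uu$, put $c_{\uu}=c$ and let $\uu$ cover every element. This
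changes nothing inside any $M_j$.

Four distinct elements either lie in one $M_j$ or include a new triple,
so (K1) holds. For new triples (K2) holds because $c$ is safe. If $\uu$
is not new and covers $x$, then $\uu$ and $x$ lie in one $M_j$, and so
does the sequence named by $x$. Then (K2) is inherited from $M_j$.
\end{proof}

In particular, members of $\K$ of cardinality $\leq2^\lambda$ have
disjoint amalgams over any common substructure. The usual construction
now gives a homogeneous model.

\begin{lemma}\label{lem:model}
There is $M\in\K$ with the following properties.
\begin{enumerate}[(i)]
\item If $A\subset M$ is a substructure and $B\in\K$ is a small extension
of $A$, then $B$ embeds in $M$ over $A$.
\item Every isomorphism between small substructures of $M$ extends to an
automorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N\in\K$ have cardinality $\leq2^\lambda$. By amalgamation, we can
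extend $N$ within this cardinality so as to realize one instance of (i).
By amalgamating $N$ with a copy of itself, we can also extend a given
isomorphism between substructures of $N$ so that its domain, or its
range, contains $N$.

Build a continuous chain $N_\alpha$, $\alpha<\lambda^+$, of members of
$\K$ of cardinality $\leq2^\lambda$. To obtain $N_{\alpha+1}$, perform
at most $2^\lambda$ such steps in succession. They realize all instances
of (i) with $A\subset N_\alpha$. They also take each isomorphism between
small substructures of $N_\alpha$, in the form to which it has been
extended so far, and extend it until its domain and range contain
$N_\alpha$. At limits take unions of the structures and of the maps.
Every small subset of $M=\bigcup_\alpha N_\alpha$ lies in some
$N_\alpha$, so $M$ is as required.
\end{proof}

Fix this $M$. By (ii), small tuples with the same quantifier-free type
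are conjugate. So $M$ is strongly $\lambda^+$-homogeneous, and its types
are determined by their quantifier-free parts.

\subsection{Dividing}

Write $\gen A$ for the substructure generated by $A$. As the functions
are unary, $\gen{A\cup B}=\gen A\cup\gen B$.

\begin{lemma}\label{lem:divide}
For small $a$, $b$ and $C$, the type $\tp(a/b)$ does not divide over $C$
if and only if $\gen a\cap\gen b\subset\gen C$.
\end{lemma}

\begin{proof}
Assume $\gen a\cap\gen b\subset\gen C$. Let $(b_j)_{j\in J}$ be a small
infinite $C$-indiscernible sequence in $\tp(b/C)$. We may suppose that
$b$ is one of its terms. Put $B_j=\gen{b_jC}$ and $B=\bigcup_jB_j$, and
let $\sigma_j:\gen{bC}\to B_j$ be the isomorphism fixing $C$ and sending
$b$ to $b_j$.

If $t(b_i)=t'(b_j)$ for terms $t,t'$ and some $i<j$, then the same
equation holds for all $i<j$. Considering three indices, we see that
$t(b_i)$ does not depend on $i$. Hence the $B_j$ meet pairwise in one
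substructure $B^*\supset\gen C$, which every $\sigma_j$ fixes pointwise.

Let $A=\gen{aC}$, so that $A\cap\gen{bC}=\gen C$. Take a copy $A'$ of $A$
over $\gen C$ with $A'\cap B=\gen C$. Let $M_j$ be the structure on
$A'\cup B_j$ obtained from $\gen{abC}$ by the copying map on $A$ and by
$\sigma_j$ on $\gen{bC}$. Distinct $M_i$ and $M_j$ agree on their
intersection $A'\cup B^*$, and $M_j$ agrees with $B$ on $B_j$.

A set contained neither in $B$ nor in any $M_j$ has an element in
$A'\setminus B$, and elements in $B_i\setminus B^*$ and
$B_j\setminus B^*$ for some $i\neq j$. These three elements already lie
in no member of the family. So Lemma~\ref{lem:amalg} applies to the
$M_j$ together with $B$. Embed the amalgam in $M$ over $B$. The image
$a'$ of the copy of $a$ satisfies $\tp(a'b_j/C)=\tp(ab/C)$ for all $j$.
Thus $\tp(a/b)$ does not divide over $C$.

Conversely, suppose $t(a)=t'(b)\notin\gen C$ for some terms $t,t'$. Let
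$B_j$, $j<\omega$, be copies of $B_0=\gen{bC}$ meeting pairwise in
$\gen C$, and let $b_j$ be the copy of $b$ in $B_j$. Choose a safe
coloring of $B_0$, copy it to each $B_j$, and give all remaining tuples
the color $\emptyset$. Each named sequence lies in a single $B_j$, so
this is a safe coloring of the union. A set contained in no $B_j$ has two
elements that lie in no single $B_j$, so Lemma~\ref{lem:amalg} applies.
Every permutation of the indices induces an automorphism of the amalgam.
After embedding the amalgam in $M$ over $B_0$, we get a $C$-indiscernible
sequence $(b_j)$ with the elements $t'(b_j)$ distinct. The equations
$t(v)=t'(b_j)$ have no common solution, so $\tp(a/b)$ divides over $C$.
\end{proof}

\begin{corollary}\label{cor:simple}
$M$ is simple.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:divide}, $A$ is free from $B$ over $C$ if and only if
$\gen A\cap\gen B\subset\gen C$. This gives (S1). If $a$ is countable
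then so is $\gen a\cap\gen A$, which gives (S2). For (S3), amalgamate
$\gen{aA}$ and $\gen C$ disjointly over $\gen A$, and embed the result in
$M$ over $\gen C$. The image $a'$ of $a$ realizes $\tp(a/A)$, and
$\gen{a'}\cap\gen C=\gen a\cap\gen A\subset\gen B$.
\end{proof}

\subsection{The bound}

Let $N$ be any $\aleph_1$-homogeneous structure with the same finite
diagram as $M$. Whether a finite tuple satisfies an instance of (K1) or
(K2) depends only on its type, so $N\in\K$. The next lemma is where
homogeneity replaces compactness, as in \cite[Lemma~1.3]{BL}.

\begin{lemma}\label{lem:names}
Every $\omega$-sequence from $N$ has a name in $N$.
\end{lemma}

\begin{proof}
The two structures have the same finite diagram and are
$\aleph_0$-homogeneous. So the type of an $\omega$-sequence from either
one can be realized in the other, one term at a time.

Given $(a_i)$ in $N$, take $(a_i')$ of the same type in $M$, and let $A$
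be the substructure it generates. Extend $A$ by one element $s$ with
$f_is=a'_i$ for all $i$. Give every triple containing $s$ a safe coloring
of $A\cup\{s\}$ and let it cover every element. Add no other relations.
The result is in $\K$, so by Lemma~\ref{lem:model}(i) we may take
$s\in M$.

Now realize the type of $(s,a_0',a_1',\dots)$ in $N$, say by
$(s'',a_0'',a_1'',\dots)$. The map $a_i''\mapsto a_i$ is elementary. By
$\aleph_1$-homogeneity it extends to $s''$, and the image of $s''$ names
$(a_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
In view of Corollary~\ref{cor:simple}, it remains to bound $|N|$. Define
infinite cardinals $\nu_m$ and $\rho_m$, for $m=1,2,3,4$, in turn. Put
$\nu_m=\aleph_0+\sum_{l<m}\rho_l^{\aleph_0}$, and let $\rho_m$ witness
that $P$ is Ramsey for $2^{\nu_m}$ colors.

Suppose $|N|\geq\rho_1+\dots+\rho_4$, and choose disjoint sets
$X_m\subset N$ of cardinality $\rho_m$. By Lemma~\ref{lem:names} there is
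a set $A_m\subset N$ consisting of one name for each $\omega$-sequence
from $X_m$. The $A_m$ are disjoint, and $|A_m|=\rho_m^{\aleph_0}$.

We choose $s_m\in A_m$ for $m=4,3,2,1$, in this order. When $s_l$ has been
chosen for all $l>m$, let $U_m$ be the set of triples from
\[ \bigcup_{l<m}A_l\ \cup\ \{\,s_l:\ l>m\,\}. \]
Then $|U_m|\leq\nu_m$, so the product coloring $(c_{\uu})_{\uu\in U_m}$
has at most $2^{\nu_m}$ colors. Some sequence from $X_m$ realizes $P$
under it. Let $s_m\in A_m$ name this sequence. By
Remark~\ref{rem:monotone} and (K2), no triple in $U_m$ covers $s_m$.

The elements $s_1,s_2,s_3,s_4$ are distinct, and none is covered by the
other three in any order. This contradicts (K1), and proves the theorem.
\end{proof}

\section{Examples}\label{sec:examples}

We close with some instances of Section~\ref{sec:hanf}, for
$\theta=\aleph_0$, in which amalgamation persists as far as a large
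cardinal.

\subsection{The first Erd\H os cardinal}

Let $\tau_0$ contain only the $f_i$, and let $\tau_1$ contain one $k$-ary
relation $R_k$ for each $k\geq1$. Let $\gamma(x)$ say that either the
sequence named by $x$ has a repetition, or, for some $k$, the relation
$R_k$ holds of one of its subsequences of length $k$ and fails of another.

Suppose $|A|\not\to(\omega)^{<\omega}_2$. Then the finite subsets of $A$
have a $2$-coloring with no infinite homogeneous set, and this coloring
gives a solution on $A$. Suppose instead that $\kappa$ is the least
cardinal with $\kappa\to(\omega)^{<\omega}_2$. It is inaccessible
\cite[Section~7]{Ka}, so there is a $\tau_0$-structure with universe
$\kappa$ in which every $\omega$-sequence has a name. Given relations
$R_k$ on it, color a $k$-element set by the truth value of $R_k$ on its
increasing enumeration. A name for the increasing enumeration of a
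homogeneous set of type $\omega$ fails $\gamma$. So this structure has no
solution.

By Lemmas~\ref{lem:yes} and~\ref{lem:no}, the class $\K(\gamma)$ has
amalgamation in an infinite cardinal $\chi$ if and only if
$\chi\not\to(\omega)^{<\omega}_2$. Thus one explicit sentence of
$L_{\omega_1,\omega}$ has amalgamation in all cardinals exactly when
there is no $\omega$-Erd\H os cardinal.

\subsection{Inaccessible and measurable cardinals}

Assume $V=L$, and let $\kappa$ be the least inaccessible cardinal. The
well-founded models of ZFC${}+V=L+{}$``there is no inaccessible
cardinal'' are, up to isomorphism, certain $L_\alpha$. They include
$L_\kappa$ but no $L_\alpha$ with $\alpha>\kappa^+$. Hence
$\kappa<h(\aleph_0)$, and by Theorem~\ref{thm:main} some sentence of
$L_{\omega_1,\omega}$ loses amalgamation for the first time above
$\kappa$. The same argument applies to the least Mahlo or weakly compact
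cardinal.

Kunen \cite{Ku} proved that in $L[U]$ the Hanf number of
$L_{\omega_1,\omega_1}$ exceeds the measurable cardinal. Together with
Theorem~\ref{thm:main}, this shows that ``strongly compact'' cannot be
weakened to ``measurable'' in the theorem of Baldwin and Boney \cite{BB}.

\begin{remark}
In every class $\K(\gamma)$, amalgamation never returns once it has
failed. Our examples therefore leave open whether, in the absence of
large cardinals, a single class can have amalgamation in arbitrarily
large cardinals and also fail it in arbitrarily large cardinals. This is
what remains of the existence part of Grossberg's conjecture.
\end{remark}

\end{document}
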